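\documentclass[conference]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\LL{\mathsf{LL}}
\newcommand\MULL{\mu\mathsf{LL}}
\newcommand\Rel{\mathbf{Rel}}
\newcommand\Nuts{\mathbf{Nuts}}
\newcommand\Vnuts{\mathbf{Vnuts}}
\newcommand\cL{\mathcal L}
\newcommand\cT{\mathcal T}
\newcommand\cS{\mathcal S}
\newcommand\cP{\mathcal P}
\newcommand\Mf{\mathcal M}
\newcommand\bF{\mathbb F}
\newcommand\bG{\mathbb G}
\newcommand\bH{\mathbb H}
\newcommand\Nat{\mathbb N}
\newcommand\Id{\mathsf{Id}}
\newcommand\der{\mathsf{der}}
\newcommand\dig{\mathsf{dig}}
\newcommand\ev{\mathsf{ev}}
\newcommand\cur{\mathsf{cur}}
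\newcommand\mz{\mathsf m^0}
\newcommand\mt{\mathsf m^2}
\newcommand\oc{\mathord{!}}
\newcommand\with{\mathbin{\&}}
\newcommand\up{\mathord\uparrow}
\newcommand\str[1]{\widehat{#1}}

\begin{document}
\title{A short proof that totality spaces model\\
  Linear Logic with fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Ehrhard and Jafarrahmani proved that non-uniform totality spaces,
  with a suitable class of strong functors, form a Seely model of
  $\MULL$, that is, of Linear Logic with least and greatest fixed
  points. We give a simpler, self-contained proof of the same
  statement. The fixed point of a strong functor on relations is
  obtained, strength included, as the union of a chain of strong
  functors, and it inherits their equations. Its total sets are then
  generated by the behaviours of total coalgebras. Finality, and
  totality of the functorial action and of the strength, can be read
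  off this definition.
\end{abstract}

\section{Introduction}
Inductive and coinductive types can be added to Girard's Linear Logic
$\LL$~\cite{Girard87} as least and greatest fixed points of formulas.
Baelde studied the multiplicative additive case~\cite{Baelde12}.
Ehrhard and Jafarrahmani~\cite{EJ21} introduced the system $\MULL$,
which also has exponentials, and defined its models. Such a model is a
Seely category with a class of \emph{strong} functors closed under the
connectives and under parametrized final coalgebras. The strengths
interpret the context of the coinduction rule.

Their main result~\cite[Theorem~30]{EJ21} is that the category $\Nuts$
of non-uniform totality spaces carries such a model. An object of
$\Nuts$ is a set with an upward closed family of subsets, called total,
and a morphism is a relation which sends total sets to total sets. The
model separates least from greatest fixed points, and shows that every
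proof of the type of integers has a non-empty denotation.

The proof in~\cite{EJ21} treats fixed points in four stages. Final
coalgebras are first organized into a strong functor, each axiom being
derived from finality by a diagram chase. In the category $\Rel$ of
sets and relations, these coalgebras are built from a cocontinuity
theorem, and the resulting functor is shown to be strict and locally
continuous. Totality is then added by transfinite iteration in a
lattice, with an ordinal induction for finality. Last, the fixed point
functors of $\Nuts$ and of $\Rel$ are shown to agree.

We choose the definitions so that most of these verifications do not
arise. In $\Rel$, the functors under consideration turn out to be
continuous operations on bare sets of pairs, with no source or target.
So one can take the union of an increasing chain of strong functors,
and every axiom passes to the union. This gives the whole fixed point
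functor at once.

In $\Nuts$, a coalgebra $t$ already has a unique morphism $t^\sharp$ to
the relational fixed point, and what we need is that $t^\sharp$ be
total. We take this as the \emph{definition} of totality on the fixed
point: it is generated by the images of total sets under all the
$t^\sharp$. The equation satisfied by $t^\sharp$ shows that this space
is a fixed point. The functorial action and the strength are themselves
of the form $t^\sharp$, so they are total too.

\paragraph{Outcome}
Theorem~\ref{th:main} is the theorem of~\cite{EJ21}, for the same
functors in all arities, with their strengths, and with fixed points up
to equality. Its proof takes two lemmas and one proposition. It needs
no ordinals, fixed point theorem for lattices, colimits or fibrations,
and no diagram chase for the fixed point functor. The only result we
import is that $\Rel$ is a Seely category.

\paragraph{Related work}
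The closest work is that of Fiore, Galal and Jafarrahmani~\cite{FGJ23},
who already remove the ordinals. They present focused orthogonality
categories~\cite{HS03}, among them $\Nuts$, as fibrations. They lift a
final coalgebra by taking the greatest post-fixed point of a monotone
operator on a fibre, and prove finality with the left adjoints to
reindexing. Their theorem covers many other categories, but its notion
of model has no strengths, and it assumes that the base is a model.
De~Lacroix, Chichery and Santocanale~\cite{LCS23} lift
$\ast$-autonomous structure and final coalgebras of endofunctors to the
total category of a poset-valued functor. Such results replace the
third of the four stages above and leave the other three in place. Our
argument for that stage needs neither the operator nor the adjoints,
and the other three stages reduce to Lemma~\ref{lem:untyped} and
Proposition~\ref{prop:rel}.

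The ideas we combine have well-known ancestors. Representing objects by
idempotents goes back at least to Scott~\cite{Scott76}, and solving
domain equations exactly, by unions of chains, is the method of Larsen
and Winskel~\cite{LW84}; we apply it to strong functors. Our totality is
a final lift in the sense of topological functors. Hofmann, Neves and
Nora~\cite{HNN19} show that a topological functor induces a topological
functor between categories of coalgebras, and \cite{EJ21} reports a
reviewer's suggestion to use this notion. Gathering all coalgebras to
get the final one is also the idea of Tarski~\cite{Tarski55} and of
Aczel and Mendler~\cite{AM89}. From~\cite{EJ21} we keep the
definitions, the elementary identities of Section~\ref{sec:nuts-basic},
and the uniqueness argument which ends the proof of
Proposition~\ref{prop:rel}, a standard one in domain
theory~\cite{SP82}.

\paragraph{Notations}
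Composition is juxtaposition, and an object may stand for its identity.
Operations apply componentwise to tuples, so that
$P\otimes\vec X=(P\otimes X_1,\dots,P\otimes X_n)$. The associativity
and unit isomorphisms of $\otimes$ are implicit, and so are indices
which can be inferred. An operation on sets is \emph{continuous} if it
preserves directed unions; it is then monotone.

\section{Categorical models of $\MULL$}
This section contains only definitions, which are those of~\cite{EJ21}.

\subsection{Seely categories}
A \emph{Seely category}~\cite{Mellies09} is a $\ast$-autonomous category
$(\cL,\otimes,1,\multimap,\bot)$ with finite products $(\with,\top)$, a
comonad $(\oc,\der,\dig)$ and natural isomorphisms $\mz:1\to\oc\top$
and $\mt:\oc X\otimes\oc Y\to\oc(X\with Y)$. These data obey coherence
equations whose exact form will not matter. We write $\ev$ and $\cur$
for evaluation and currying, $X^\perp$ for $X\multimap\bot$, and
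$\oplus$ for the coproduct.

\subsection{Strong functors}\label{sec:strong}
We call \emph{context} an expression $1$, $\oc Z$ or
$\oc Z_1\otimes\oc Z_2$, and \emph{context morphism} a morphism of one
of the forms $\oc r$, $\dig$, $\mz$, $\mt$. Consider a functor
$F:\cL^n\to\cL$ with a family of morphisms
\[
  \str F_{\oc Z,\vec X}:\oc Z\otimes F(\vec X)\to F(\oc Z\otimes\vec X),
\]
extended to all contexts by $\str F_1=\Id$ and
$\str F_{\oc Z_1\otimes\oc Z_2}
=\str F_{\oc Z_1}\,(\oc Z_1\otimes\str F_{\oc Z_2})$.
It is a \emph{strong functor}, with \emph{strength} $\str F$, if
\begin{equation}\label{eq:strong}
  \str F_{Q,\vec Y}\,(p\otimes F(\vec s))
  =F(p\otimes\vec s)\,\str F_{P,\vec X}
\end{equation}
for all context morphisms $p:P\to Q$ and all $\vec s:\vec X\to\vec Y$.
The case $p=\oc r$ is naturality, and the other three cases then amount
to the three diagrams of~\cite[Fig.~1]{EJ21}. When $n=0$, the cases
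$\oc r:\oc Z\to\oc\top$ and $\mz$ force the strength to be weakening,
so a nullary strong functor is just an object.

The following strengths are part of the definition of a model.
\begin{itemize}
\item The projections $\Pi_i$ have the identity, constants have
  weakening, $\otimes$ has contraction and $\oplus$ has distributivity.
  The functor $\oc$ has the canonical map
  $\oc Z\otimes\oc X\to\oc\oc Z\otimes\oc X\to\oc(\oc Z\otimes X)$.
\item A composite $F\circ(G_1,\dots,G_n)$ has the strength
  $F(\str G_1,\dots,\str G_n)\,\str F$.
\item The dual $F^\perp(\vec X)=F(\vec X^\perp)^\perp$ has the
  transpose of
  $F(\ev)\,\str F:\oc Z\otimes F((\oc Z\otimes\vec X)^\perp)\to
  F(\vec X^\perp)$. The strong functor $\with$ is the dual of $\oplus$.
\end{itemize}
The definition below presupposes the routine fact that these formulas
satisfy~\eqref{eq:strong}. For completeness the Appendix checks it in
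$\Rel$, which is the only case we use.

\subsection{Seely models of $\MULL$}
A \emph{coalgebra} of an endofunctor $H$ is a morphism $t:Y\to H(Y)$.
If $H(N)=N$, the coalgebra $\Id_N$ is \emph{final} when, for every
coalgebra $t$, there is exactly one $t^\sharp:Y\to N$ such that
\begin{equation}\label{eq:unfold}
  t^\sharp=H(t^\sharp)\,t .
\end{equation}
We call $t^\sharp$ the \emph{unfolding} of $t$.

\begin{definition}[{\cite[Definition~7]{EJ21}}]\label{def:model}
  A \emph{Seely model of $\MULL$} is a pair $(\cL,(\cL_n)_{n\in\Nat})$
  with the following properties.
  \begin{enumerate}
  \item $\cL$ is a Seely category.
  \item Each $\cL_n$ is a class of $n$-ary strong functors, and $\cL_0$
    consists of all objects.
  \item These classes contain the projections and are closed under
    composition.
  \item They contain $\otimes$, $\with$, $\oc$ and are closed under
    duals.
  \item For each $F\in\cL_{n+1}$ there is $G\in\cL_n$ such that, for all
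    $\vec X$, one has $F(\vec X,G(\vec X))=G(\vec X)$, the identity is a
    final coalgebra of $F(\vec X,-)$, and
    \begin{equation}\label{eq:nu}
      \begin{aligned}
        G(\vec s)&=F(\vec s,G(\vec s)),\\
        \str G_{\oc Z,\vec X}
        &=F(\oc Z\otimes\vec X,\str G_{\oc Z,\vec X})\,
          \str F_{\oc Z,(\vec X,G(\vec X))}
      \end{aligned}
    \end{equation}
    for all $\vec s$ and $Z$.
  \end{enumerate}
\end{definition}
The properties in Condition~5 are those which characterize the strong
functor $\nu F$ in~\cite{EJ21}. So this condition says that the final
coalgebras exist and that $\nu F\in\cL_n$. Least fixed points are
given by $\mu F=(\nu(F^\perp))^\perp$.

\section{Sets and relations}
For us a \emph{relation} is any set of pairs. The composite $t\,s$, the
converse $s^\circ$ and the image
$s\cdot u=\{b\mid\exists a\in u\ (a,b)\in s\}$ make sense without
choosing a source or a target. The category $\Rel$ has
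$\Rel(E,D)=\cP(E\times D)$, and $\Id_E$ is the diagonal of $E$.

\subsection{$\Rel$ as a Seely category}
The following structure makes $\Rel$ a Seely category, see for
instance~\cite{Ehrhard12}. Both $E\otimes D$ and $E\multimap D$ are
$E\times D$, and $1=\bot=\{*\}$. We identify $E^\perp$ with $E$, so that
$s^\perp=s^\circ$. Both $E\with D$ and $E\oplus D$ are the disjoint
union $E+D$, and $\top=\emptyset$. The set $\oc E=\Mf(E)$ consists of
the finite multisets on $E$, and
\begin{align*}
  \oc s&=\{([a_1,\dots,a_k],[b_1,\dots,b_k])\mid
         \forall i\ (a_i,b_i)\in s\},\\
  \der&=\{([a],a)\mid a\in E\},\\
  \dig&=\{(m_1+\dots+m_k,[m_1,\dots,m_k])\mid m_i\in\Mf(E)\},
\end{align*}
with $k\geq0$. The maps $\mz$ and $\mt$ are the canonical bijections.

\subsection{Variable sets}\label{sec:vs}
A functor $F:\Rel^n\to\Rel$ is \emph{locally continuous} if it is
continuous on each hom-set. It is \emph{strict} if, whenever
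$\vec E\subseteq\vec D$, one has $F(\vec E)\subseteq F(\vec D)$ and $F$
sends the inclusion $\vec E\to\vec D$ to the inclusion
$F(\vec E)\to F(\vec D)$.

\begin{definition}
  A \emph{variable set} is a strong functor on $\Rel$ which is strict
  and locally continuous.
\end{definition}

\begin{lemma}\label{lem:untyped}
  A strong functor $F$ on $\Rel$ is a variable set iff the relation
  $F(\vec s)$ does not depend on the source and target of $\vec s$ and
  is continuous in $\vec s$. In that case $F(\vec E)$ and
  $\str F_{\oc Z,\vec E}$ are continuous in $\vec E$.
\end{lemma}
\begin{proof}
  Let $F$ be a variable set and let $i:\vec E\to\vec D$ be an
  inclusion. Since $i^\circ i=\Id$ and $i\,i^\circ\subseteq\Id$, and
  since $F(i)$ is the diagonal of $F(\vec E)$, the relation
  $F(i^\circ)$ contains this diagonal and is contained in it. Enlarging
  the source and target of $\vec s$ replaces it by $j\,\vec s\,i^\circ$
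  for inclusions $i,j$, and therefore does not change the set
  $F(\vec s)$. Any two choices of source and target have a common
  enlargement, which proves independence. Continuity follows, because a
  directed family of relations lies in a single hom-set.

  Conversely, independence and continuity give local continuity, and
  they give strictness because $F(\Id_{\vec E})=\Id_{F(\vec E)}$.

  This equation also shows that $F(\vec E)$ is continuous in $\vec E$.
  So is $\str F_{\oc Z,\vec E}$: by naturality along $i$, it is the
  restriction of $\str F_{\oc Z,\vec D}$ to $\oc Z\times F(\vec E)$.
\end{proof}

Projections, constants, $s\otimes t$, $s\oplus t$ and $\oc s$ meet this
criterion, since each pair in the result comes from finitely many pairs
in the arguments. The criterion is preserved by composition, and by
duals since $F^\perp(\vec s)=F(\vec s^{\,\circ})^\circ$. So all the
operations of Section~\ref{sec:strong} yield variable sets.

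\subsection{Fixed points of variable sets}

\begin{proposition}\label{prop:rel}
  Variable sets satisfy Condition~5 of Definition~\ref{def:model}.
\end{proposition}
\begin{proof}
  Let $F$ be an $(n+1)$-ary variable set. Let $G^0$ be the $n$-ary
  constant $\emptyset$ and let
  $G^{k+1}=F\circ(\Pi_1,\dots,\Pi_n,G^k)$. These are variable sets, and
  \begin{align*}
    G^{k+1}(\vec E)&=F(\vec E,G^k(\vec E)),\\
    G^{k+1}(\vec s)&=F(\vec s,G^k(\vec s)),\\
    \str G^{k+1}_{\oc Z,\vec E}
      &=F(\oc Z\otimes\vec E,\str G^k_{\oc Z,\vec E})\,
        \str F_{\oc Z,(\vec E,G^k(\vec E))}.
  \end{align*}
  The three sequences start from $\emptyset$, and by
  Lemma~\ref{lem:untyped} the right-hand sides are continuous in the
  terms of rank $k$. So the sequences increase, and their unions
  $G(\vec E)$, $G(\vec s)$ and $\str G_{\oc Z,\vec E}$ satisfy
  $G(\vec E)=F(\vec E,G(\vec E))$ and~\eqref{eq:nu}.

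  The two functor laws and~\eqref{eq:strong} hold for each $G^k$. Each
  side of one of these equations for $G$ is the union of the
  corresponding sides for the $G^k$, because composition and $\otimes$
  are continuous, and identities and monoidal isomorphisms are
  continuous in their objects. So $G$ is a strong functor. It inherits
  the criterion of Lemma~\ref{lem:untyped}, since unions commute with
  unions. So it is a variable set.

  For finality, fix $\vec E$, let $H=F(\vec E,-)$ and let
  $t\in\Rel(D,H(D))$. Put $e_0=\emptyset$ and $e_{k+1}=H(e_k)\,t$. By
  continuity, $\bigcup_ke_k\in\Rel(D,G(\vec E))$
  solves~\eqref{eq:unfold}. Let $e$ be any solution and let $d_k$ be the
  diagonal of $G^k(\vec E)$. Then $d_0\,e=\emptyset$ and
  \[
    d_{k+1}\,e=H(d_k)\,H(e)\,t=H(d_k\,e)\,t .
  \]
  Hence $d_k\,e=e_k$ for all $k$, and
  $e=\bigcup_kd_k\,e=\bigcup_ke_k$.
\end{proof}

\section{Non-uniform totality spaces}

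\subsection{The Seely category $\Nuts$}\label{sec:nuts-basic}
For $\cS\subseteq\cP(E)$, let $\up\cS$ be its upward closure in
$\cP(E)$, and let $\cS^\perp$ consist of the subsets of $E$ which meet
every member of $\cS$. Then $u\in\cS^\perp$ iff
$E\setminus u\notin\up\cS$. Applying this twice gives
$\cS^{\perp\perp}=\up\cS$.

A \emph{non-uniform totality space} (NUTS) $X$ is a set $|X|$, its
\emph{web}, with an upward closed family $\cT(X)\subseteq\cP(|X|)$ of
\emph{total} sets. Its dual is $X^\perp=(|X|,\cT(X)^\perp)$, so that
$X^{\perp\perp}=X$. A relation $t\subseteq|X|\times|Y|$ is \emph{total}
if $t\cdot u\in\cT(Y)$ for all $u\in\cT(X)$. Total relations are the
morphisms of the category $\Nuts$. If $\cT(X)=\up\cS$, we call the
members of $\cS$ \emph{generators} of $X$. Since $t\cdot u$ is monotone
in $u$, \emph{it is enough to test totality on generators}.

The connectives have the same webs as in $\Rel$ and the following
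generators, where $u\in\cT(X)$, $v\in\cT(Y)$ and $t\in\Nuts(X,Y)$.
\[
  \begin{array}{c|c|c|c|c|c}
    1=\bot&\top&X\otimes Y&X\with Y&\oc X&X\multimap Y\\\hline
    \{*\}&\emptyset&u\times v&u+v&\Mf(u)&t
  \end{array}
\]
By monotonicity, $u$ and $v$ may be restricted to generators. Observe
that $t\cdot u$ meets $v'$ iff $t$ meets $u\times v'$. Therefore
$X\multimap Y=(X\otimes Y^\perp)^\perp$, which is the definition used
in~\cite{EJ21}, and $X\multimap\bot$ is identified with $X^\perp$.

\begin{lemma}\label{lem:seely}
  With these objects, the Seely structure of $\Rel$ restricts to a
  Seely structure on $\Nuts$.
\end{lemma}
\begin{proof}
  All equations hold in $\Rel$, so only totality is at stake. The
  associativity, unit and symmetry maps, $\mz$, $\mt$ and the canonical
  map $X\to X^{\perp\perp}$ are bijections which match the generators of
  their two sides. So they are total, and so are their inverses. The
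  empty relation to $\top$ is total. For the rest we test on generators:
  \begin{gather*}
    (s\otimes t)\cdot(u\times v)=(s\cdot u)\times(t\cdot v),\\
    \ev\cdot(t\times u)=t\cdot u,\quad
    (\cur(t)\cdot u)\cdot v=t\cdot(u\times v),\\
    \pi_i\cdot(u_1+u_2)=u_i,\quad
    \langle s,t\rangle\cdot u=(s\cdot u)+(t\cdot u),\\
    \oc t\cdot\Mf(u)=\Mf(t\cdot u),\quad\der\cdot\Mf(u)=u,\\
    \dig\cdot\Mf(u)=\Mf(\Mf(u)).
  \end{gather*}
  Each right-hand side is total when the data are.
\end{proof}

\subsection{Variable totality spaces and their fixed points}

\begin{definition}
  An $n$-ary \emph{variable NUTS} (VNUTS) $\bF$ consists of an $n$-ary
  variable set $F$ and, for each tuple $\vec X$ of NUTS, of a NUTS
  $\bF(\vec X)$ with web $F(|\vec X|)$, such that
  \begin{itemize}
  \item $F(\vec s):\bF(\vec X)\to\bF(\vec Y)$ is total for all total
    $\vec s:\vec X\to\vec Y$;
  \item $\str F:\oc Z\otimes\bF(\vec X)\to\bF(\oc Z\otimes\vec X)$ is
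    total for all $Z$ and $\vec X$.
  \end{itemize}
  We write $\Vnuts_n$ for the class of $n$-ary VNUTS.
\end{definition}
A VNUTS is a strong functor on $\Nuts$, since the required equations
are those of $F$.

\begin{theorem}[Ehrhard and Jafarrahmani]\label{th:main}
  The category $\Nuts$ and the classes $\Vnuts_n$ form a Seely model of
  $\MULL$.
\end{theorem}
\begin{proof}
  Condition~1 is Lemma~\ref{lem:seely}. By that lemma, each operation of
  Section~\ref{sec:strong} produces the same webs and the same relations
  in $\Nuts$ as in $\Rel$. These relations are total, being built from
  total relations by the Seely structure of $\Nuts$, and they form a
  variable set by Section~\ref{sec:vs}. This gives Conditions~2, 3
  and~4.

  For Condition~5, let $\bF\in\Vnuts_{n+1}$ have variable set $F$, and
  let $G$ be given by Proposition~\ref{prop:rel}. Given $\vec X$, put
  $\bH=\bF(\vec X,-)$ and $H=F(|\vec X|,-)$. A total coalgebra
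  $t\in\Nuts(Y,\bH(Y))$ is also an $H$-coalgebra, so it has an unfolding
  $t^\sharp$ in $\Rel$. Let $N=\bG(\vec X)$ be the NUTS with web
  $G(|\vec X|)$ and
  \begin{equation}\label{eq:total}
    \cT(N)=\up\{t^\sharp\cdot v\mid
    t\in\Nuts(Y,\bH(Y)),\ v\in\cT(Y)\}.
  \end{equation}
  Here $Y$ ranges over all NUTS, which is harmless since we are
  selecting a subset of $\cP(|N|)$. By this definition,
  \begin{equation}\label{eq:star}
    \text{the unfolding of a total coalgebra is total.}\tag{$*$}
  \end{equation}

  \emph{Finality.} For a total coalgebra $t$, the relation
  $t^\sharp=H(t^\sharp)\,t$ is a composite of total relations
  $Y\to\bH(Y)\to\bH(N)$. So every generator of $N$ is total in $\bH(N)$,
  that is, $\Id:N\to\bH(N)$ is total. Applying $\bH$, as in Lambek's
  lemma, we get a total coalgebra $\Id:\bH(N)\to\bH(\bH(N))$. Its
  unfolding is $\Id$, so $\Id:\bH(N)\to N$ is total by~\eqref{eq:star}.
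  Hence $\bH(N)=N$. This coalgebra is final in $\Nuts$, because
  unfoldings are total and are already unique in $\Rel$.

  \emph{Morphisms and strength.} Let $\vec s:\vec X\to\vec Y$ be total
  and let $Z$ be a NUTS. Since $N=\bF(\vec X,N)$, the relations
  \begin{align*}
    F(\vec s,\Id)&:N\to\bF(\vec Y,N),\\
    \str F&:\oc Z\otimes N\to\bF(\oc Z\otimes\vec X,\oc Z\otimes N)
  \end{align*}
  are total coalgebras, for the parameters $\vec Y$ and
  $\oc Z\otimes\vec X$. Equations~\eqref{eq:nu} say that their
  unfoldings are $G(\vec s)$ and $\str G$, which are therefore total
  by~\eqref{eq:star}. So $\bG$ is a VNUTS, and it
  satisfies~\eqref{eq:nu} because $G$ does.
\end{proof}

\begin{remark}
  In~\cite{EJ21} the fixed point has the same web, and its totality is
  the greatest fixed point of $\Phi(\cS)=\cT(\bH(|N|,\cS))$. This is our
  $\cT(N)$. Indeed $\cT(N)$ is a fixed point of $\Phi$, and if $\cS$ is
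  another one then $\Id$ is a total coalgebra on $(|N|,\cS)$, so that
  $\cS\subseteq\cT(N)$ by~\eqref{eq:star}. Formulas and proofs thus
  receive the same interpretations as in~\cite{EJ21}.
\end{remark}

\subsection{An example: streams}
Formula~\eqref{eq:total} can be used for computing. Let $\iota$ be the
NUTS on $\Nat$ whose total sets are the non-empty ones, and let
$\bH(Y)=1\with(\iota\otimes Y)$. Up to renaming, $|N|$ is the set of
finite sequences of integers. A coalgebra $t$ on $Y$ amounts to a set
$t_*\subseteq|Y|$ and relations $(t_n)_{n\in\Nat}$ on $|Y|$. It is total
iff, for each total $v$, the set $v$ meets $t_*$ and some $t_n\cdot v$
is total. By~\eqref{eq:unfold}, $(n_1,\dots,n_k)\in t^\sharp\cdot v$ iff
$(t_{n_k}\cdots t_{n_1})\cdot v$ meets $t_*$.

Choosing the $n_i$ one after the other, we see that each generator of
$N$ contains all the prefixes of some infinite sequence. Conversely, the
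set of prefixes of $f:\Nat\to\Nat$ is a generator: take $Y=\iota$,
$t_*=\Nat$, $t_n=\{(i,i+1)\mid f(i)=n\}$ and $v=\{0\}$. We recover the
description in~\cite{EJ21} of the total sets as those which contain an
infinite stream.

\section{Conclusion and further work}
The equations required of a fixed point functor come from its finite
approximants, and the totality conditions come from~\eqref{eq:star}. The
model has also been used for circular and non-wellfounded
proofs~\cite{EJS25}. Formula~\eqref{eq:total} reduces totality at a
greatest fixed point to exhibiting a coalgebra, and we leave open
whether this simplifies the soundness arguments for such proofs.

\section{Appendix}
We check that the formulas of Section~\ref{sec:strong}
satisfy~\eqref{eq:strong} in $\Rel$, as Definition~\ref{def:model}
presupposes. Neither fixed points nor totality are involved.

\subsection{Basic functors}
Let $F$ be a constant, a projection, $\oplus$, $\otimes$ or $\oc$. An
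element of $F(\vec E)$ has $k$ entries taken from the sets $E_j$, where
$k$ is respectively $0$, $1$, $1$, $2$ or arbitrary. Write it
$\langle a_i\rangle_i$, the brackets standing for the constant, tag,
pair or multiset. Then $F(\vec s)$ acts entry by entry. Each context $P$
is a commutative monoid under addition of multisets, and $\str F_P$
relates $(m,\langle a_i\rangle_i)$ to $\langle(m_i,a_i)\rangle_i$
whenever $m=\sum_im_i$.

For a context morphism $p$, one has $(m,\sum_im'_i)\in p$ iff
$m=\sum_im_i$ for some $m_i$ with $(m_i,m'_i)\in p$. This is clear for
$\oc r$, and $\dig$, $\mz$, $\mt$ are converses of monoid homomorphisms.
So both sides of~\eqref{eq:strong} consist of the pairs
$((m,\langle a_i\rangle_i),\langle(m'_i,b_i)\rangle_i)$ such that
$(m,\sum_im'_i)\in p$ and each $(a_i,b_i)$ lies in the relevant $s_j$.

\subsection{Composites}
Let $K=F\circ G$, where $G$ is a tuple of strong functors. The formula
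$\str K_P=F(\str G_P)\,\str F_P$ extends from $P=\oc Z$ to all contexts
by naturality of $\str F$. Using~\eqref{eq:strong} for $F$ and then for
$G$,
\begin{align*}
  \str K_Q\,(p\otimes K(\vec s))
  &=F\bigl(\str G_Q\,(p\otimes G(\vec s))\bigr)\,\str F_P\\
  &=F\bigl(G(p\otimes\vec s)\,\str G_P\bigr)\,\str F_P
   =K(p\otimes\vec s)\,\str K_P .
\end{align*}

\subsection{Duals}
Say that $f\in\Rel(P\otimes E,D)$ is \emph{in context} $P$. For $g$ and
$f$ in contexts $\oc Z_1$ and $\oc Z_2$, let
$g*f=g\,(\oc Z_1\otimes f)$, which is in context
$\oc Z_1\otimes\oc Z_2$. For a strong functor $F$ and $\vec f$ in
context $P$, put $F[\vec f]=F(\vec f)\,\str F_P$. Then
$F[\vec f]=F(\vec f)$ in context $1$, and~\eqref{eq:strong} gives
\begin{align*}
  F[\vec t\,\vec f\,(p\otimes\vec s)]
    &=F(\vec t)\,F[\vec f]\,(p\otimes F(\vec s)),\\
  F[\vec g*\vec f]&=F[\vec g]*F[\vec f].
\end{align*}
Here $p$ may be any composite of context morphisms and of the inverses
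of $\mz$ and $\mt$. This includes identities and the symmetry
$\gamma=(\mt)^{-1}\,\oc\langle\pi_2,\pi_1\rangle\,\mt$. Conversely, an
operation $F[-]$ obeying these three laws gives a strength
$\str F_P=F[\Id]$. Indeed the first and third laws give the required
values of $\str F_1$ and $\str F_{\oc Z_1\otimes\oc Z_2}$, and by the
second one both sides of~\eqref{eq:strong} equal $F[p\otimes\vec s]$.

Let $f^\dagger=\{((m,b),a)\mid((m,a),b)\in f\}$. This involution is the
converse in context $1$, and
\begin{align*}
  (t\,f\,(p\otimes s))^\dagger&=s^\circ f^\dagger\,(p\otimes t^\circ),\\
  (g*f)^\dagger&=(f^\dagger*g^\dagger)\,(\gamma\otimes\Id).
\end{align*}
Hence $F^\perp[\vec f]=F[\vec f^{\,\dagger}]^\dagger$ obeys the three
laws for the functor $F^\perp$. Since $\Id^\dagger=\ev$, the resulting
strength is $(F(\ev)\,\str F)^\dagger$, as prescribed in
Section~\ref{sec:strong}.

\end{document}
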